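\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\He}{\dot{H}^{1}_{e}}
\title[Non-scattering solutions to the Yang-Mills problem]{A Short Construction of Global, Non-Scattering Solutions to the Energy Critical Yang-Mills Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the equivariant $SO(4)$ Yang-Mills equation in $4+1$ dimensions. Pillai constructed solutions made of a soliton of asymptotically constant length scale, a prescribed radiation which may be only logarithmically better than energy class, and a remainder whose energy tends to zero. We give a short proof of this theorem. One contraction produces an exact solution near the vacuum with the prescribed radiation. The soliton is then attached by means of two identities, one for the energy and one for a nonlinear mass which measures the square of the length scale. No spectral theory, series of corrections, or orthogonality condition is needed. The proof also enlarges the range of the logarithmic exponent from $b>\frac23$ to $b>\frac12$, and the prescribed length scale requires no correction.
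\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For $SO(4)$ gauge fields on $\mathbb{R}^{1+4}$ of the equivariant form
$A^{i,j}_{\mu}=(\delta^{i}_{\mu}x^{j}-\delta^{j}_{\mu}x^{i})|x|^{-2}(u(t,|x|)-1)$,
the Yang-Mills system becomes the scalar equation
\begin{equation}\label{ym}
u_{tt}-u_{rr}-\frac1r u_r=\frac{2u(1-u^2)}{r^2},\qquad r>0.
\end{equation}
Its conserved energy,
\[
E_{YM}(u,u_t)=\frac12\int_0^\infty\Big(u_t^2+u_r^2+\frac{(1-u^2)^2}{r^2}\Big)r\,dr,
\]
is scale invariant. The soliton of length scale $a>0$ is the static solution $Q_{1/a}(r)=\frac{a^2-r^2}{a^2+r^2}$. Radiation is described by the linearization of \eqref{ym} at $u=\pm1$ and the corresponding energy,
\[
\Box v:=v_{tt}-v_{rr}-\frac1r v_r+\frac{4}{r^2}v=0,\qquad
E(v,v_t)=\frac12\int_0^\infty\Big(v_t^2+v_r^2+\frac{4v^2}{r^2}\Big)r\,dr.
\]
The purpose of this paper is to give a short proof of the main theorem of Pillai \cite{P}, which couples a soliton to slowly decaying radiation. We recall the objects involved.

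\begin{definition}
For $b>\frac12$, we write $f\in F_b$ if $f$ is smooth on some interval $[t_f,\infty)$ with $t_f>50$, and $|f^{(k)}(t)|\le C_k t^{-k}\log^{-b}(t)$ there, for every $k\ge0$.
\end{definition}

Let $\psi$ be any smooth function which vanishes on $[0,t_f]$ and equals $1$ for large $t$. The radiation associated with $f$ is the solution to $\Box v_1=0$ with data $(0,v_{1,1})$ at $t=0$, given in terms of the Hankel transform of order $2$ by
\begin{equation}\label{v1def}
v_1(t,r)=\int_0^\infty\sin(t\xi)J_2(r\xi)\widehat{v_{1,1}}(\xi)\,d\xi,\qquad
\widehat{v_{1,1}}(\xi)=\frac{8}{3\pi\xi^2}\int_0^\infty\frac{(\psi f)'(s)}{s}\sin(s\xi)\,ds.
\end{equation}

\begin{definition}
A smooth positive function $\lambda_0$ is an \emph{admissible scale} for $f\in F_b$ if, for all large $t$,
\begin{equation}\label{adm}
\frac{\lambda_0''(t)}{\lambda_0(t)}=\frac{f'(t)}{t},\qquad \frac{|\lambda_0'(t)|}{\lambda_0(t)}\le\frac{C}{t\log^b(t)}.
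\end{equation}
\end{definition}

These scales form the class $\Lambda_b$ of \cite{P}. We prove the following.

\begin{theorem}\label{main}
Let $b>\frac12$, let $f\in F_b$, and let $\lambda_0$ be an admissible scale for $f$. Then the free wave \eqref{v1def} satisfies $E(v_1,\partial_tv_1)<\infty$, and there are $T_0$, $C$ and a finite energy solution $u$ to \eqref{ym} on $[T_0,\infty)$, continuous in time in the energy norm, such that
\[
u(t,r)=Q_{1/\lambda_0(t)}(r)+v_1(t,r)+v_e(t,r),\qquad
E(v_e,\partial_tv_e)<\frac{C}{\log^{4b-2}(t)},\quad t\ge T_0.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{P} has the same radiation and the same bound on $v_e$. It assumes $b>\frac23$, and its soliton has a scale $\lambda=\lambda_0(1+e)\in C^4$, where $|e^{(k)}(t)|\le Ct^{-k}\log^{-\epsilon_0}(t)$ for $0\le k\le4$. Theorem \ref{main} gives that statement with $e\equiv0$. The proof in \cite{P} also produces a high order approximate solution, which we neither need nor recover.
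\end{remark}

\begin{remark}
Every admissible scale has a positive limit (Lemma \ref{Hlemma}), and its positive multiples are admissible for the same $f$. Thus, as in \cite{P}, one radiation is compatible with every limiting length scale.
\end{remark}

We now discuss earlier work and the origin of the ideas used below. Finite time blow-up for \eqref{ym} was proved by Krieger, Schlag and Tataru \cite{KST} and by Rapha\"el and Rodnianski \cite{RR}, and two-bubble solutions were constructed by Jendrej \cite{J2}. The only earlier proof known to us of the result above is that of \cite{P}. It sums two infinite series of corrections, solves a nonlocal modulation equation, estimates four derivatives of its solution, and concludes with the distorted Fourier transform and transference identity of \cite{KST}. From \cite{P} we take the choice of radiation and the first formula in \eqref{planewave}, which we derive again. Pillai has related constructions for wave maps \cite{P2} and the quintic wave equation \cite{P3}. For the influence of slowly decaying tails on the scale in parabolic problems, see \cite{GNT,JK}.

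The closest works in method are those of Jendrej \cite{J1} and Jendrej, Lawrie and Rodriguez \cite{JLR} on finite time blow-up with prescribed radiation; see also \cite{JYZ}. We follow them in subtracting an exact nonlinear solution and controlling what is left by energy. The final compactness argument goes back to Merle \cite{Me} and Martel \cite{Ma}. In \cite{JL,JLR} the scale is fixed by an orthogonality condition and then corrected. Here this modulation analysis is replaced by the identity \eqref{massid}. It combines Bogomol'nyi's factorization \cite{B} with the familiar idea of differentiating a localized mass twice; compare the virial arguments in \cite{KM,CKM}. Our treatment of the radiation uses weighted supremum norms in the manner of John \cite{Jo}, and the scaling vector field as in Klainerman \cite{Kl}. Apart from textbook facts, the only result we quote is the Strichartz estimate \eqref{str} for the free wave equation.

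\section{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2((0,\infty),r\,dr)$. All spatial Lebesgue norms use $r\,dr$ unless another measure is shown. Let
\[
\|w\|_{\He}^2=\|w_r\|^2+\|w/r\|^2,\qquad \cH=\He\times L^2 .
\]
In the variable $\log r$, the space $\He$ is $H^1(\mathbb{R})$. Its elements are therefore continuous, vanish at $0$ and $\infty$, and satisfy $\|w\|_{L^\infty}\le\|w\|_{\He}$. Direct computation gives
\begin{equation}\label{Qfacts}
\begin{gathered}
a\partial_aQ_{1/a}=-r\partial_rQ_{1/a}=1-Q_{1/a}^2,\qquad \|1-Q_{1/a}^2\|^2=\tfrac83a^2,\\
\|Q_{1/a}-Q_{1/a'}\|_{\He}\lesssim|\log(a/a')| .
\end{gathered}
\end{equation}
Implicit constants may depend on $b,f,\psi,\lambda_0$, but not on the endpoints of time intervals. We set
\[
\ell(t)=\log^{-b}(3+|t|),\qquad \eta(t)=\log^{1-2b}(t),
\]
and $\ell$ without an argument means $\ell(t)$. Since $b>\frac12$, we have $\eta(t)\to0$ and
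\begin{equation}\label{elleta}
\int_t^\infty\ell(s)^2\,\frac{ds}{s}+\ell(t)^2+\frac1t\lesssim\eta(t),\qquad t\ge3 .
\end{equation}

Let $I\ni t_0$ be a compact interval and $F\in L^1(I;L^2)$. For data in $\cH$ at $t_0$, the equation $\Box w=F$ has exactly one distributional solution with $(w,w_t)\in L^\infty(I;\cH)$. This solution has $(w,w_t)\in C(I;\cH)$, obeys $\frac{d}{dt}E(w,w_t)=\langle F,w_t\rangle$, and satisfies
\begin{equation}\label{str}
\|w\|_{Z(I)}:=\sup_{I}\|(w,w_t)\|_{\cH}+\|w/r\|_{L^2(I;L^4)}\lesssim\|(w,w_t)(t_0)\|_{\cH}+\|F\|_{L^1(I;L^2)} .
\end{equation}
Indeed, $w/r^2$ solves the radial wave equation on $\mathbb{R}^{1+6}$ with source $F/r^2$, and \eqref{str} is the energy estimate together with the $L^2_tL^4_x$ Strichartz estimate in that dimension \cite[Corollary 1.3]{KT}.

\section{Summary of the proof}
We look for $u=\phi+v$, where $v$ carries the radiation and $\phi$ stays near the family of solitons.

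\medskip\noindent
\textbf{1. The radiation.} The wave $v_1$ is an average of plane waves with one profile $H$, where $H''=f'/t$ for large $t$, and $\log\lambda_0-H$ is constant up to $O(\eta)$. We find $v$ close to $v_1$ such that $-1+v$ solves \eqref{ym} exactly. This is a contraction in a supremum norm, because $\Box^{-1}r^{-2}$ has an integrable, scale invariant kernel. A maximum principle then shows that $v\approx\frac16r^2H''(t)$ for $r\ll t$. The soliton plays no part in this step.

\medskip\noindent
\textbf{2. The soliton.} The function $\phi$ must solve \eqref{ym} with a forcing term close to $H''(1-\phi^2)$, of size $\ell/t^2$. We solve backwards from an exact soliton at a large time. By the energy identity, $(\phi,\phi_t)$ stays within $O(\ell/t)$ of a static soliton of some scale $a(t)$. To determine $a$, we use a localized mass $M\approx\frac43a^2$. Apart from the forcing, $M''$ is quadratic in quantities of size $\ell/t$, which leads to
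\[
(\tfrac12\log M-H)''=O(\ell^2/t^2).
\]
The right-hand side can be integrated twice from infinity when $b>\frac12$, with result $O(\eta)$. This is the rate in Theorem \ref{main}.

\section{Construction of the radiation}
Define
\[
H(t)=-t\int_t^\infty\frac{(\psi f)(s)}{s^2}\,ds=-\int_1^\infty\frac{(\psi f)(ts)}{s^2}\,ds,\qquad t>0 .
\]
Since $H$ is a multiple of $t$ near $0$, it extends to a smooth odd function on $\mathbb{R}$. Differentiating the first and the second formula, respectively, gives
\begin{equation}\label{Hsymb}
H''(t)=\frac{(\psi f)'(t)}{t}\quad(t>0),\qquad |H^{(k)}(t)|\le\frac{C_k\,\ell(t)}{(1+|t|)^k}\quad(t\in\mathbb{R},\ k\ge0).
\end{equation}
Note that $-1+v$ solves \eqref{ym} if and only if
\begin{equation}\label{veq}
\Box v=r^{-2}N(v),\qquad N(v)=6v^2-2v^3 .
\end{equation}
This section is devoted to the following statement.

\begin{proposition}\label{radprop}
There are $T_1\ge3$ and a continuous solution $v=v_1+q$ to \eqref{veq} on $[T_1,\infty)\times(0,\infty)$, in the sense of distributions, such that $(q,q_t)\in C([T_1,\infty);\cH)$ and
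\begin{equation}\label{vest}
|v|\lesssim\frac{\ell\,r^2}{(t+r)^2},\qquad
\Big|\frac{6v}{r^2}-H''(t)\Big|\lesssim\frac{1}{t^2}\Big(\ell^2+\frac rt\Big),\qquad
\|(q,q_t)(t)\|_{\cH}\lesssim\eta(t).
\end{equation}
\end{proposition}

\subsection{The scale $\lambda_0$ and the data of $v_1$}
\begin{lemma}\label{Hlemma}
The wave $v_1$ has finite energy, and there is $\mu>0$ such that
\begin{equation}\label{lam0}
\log\lambda_0(t)=\log\mu+H(t)+O(\eta(t)).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{adm} and \eqref{Hsymb}, $(\log\lambda_0-H)''=-(\lambda_0'/\lambda_0)^2=O(\ell^2/t^2)$ for large $t$, and $(\log\lambda_0-H)'\to0$. Two integrations give \eqref{lam0}.

Next, $\frac{3\pi}{8}\xi^2\widehat{v_{1,1}}(\xi)=\int_0^\infty H''(s)\sin(s\xi)\,ds$. For $\xi\ge1$ this is $O(\xi^{-2})$, by two integrations by parts. For $\xi\le1$, we integrate by parts on $[0,1/\xi]$ in the other direction. As $H(0)=0$, the integral equals
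\[
\int_{1/\xi}^\infty H''(s)\sin(s\xi)\,ds+H'(1/\xi)\sin1-\xi H(1/\xi)\cos1-\xi^2\int_0^{1/\xi}H(s)\sin(s\xi)\,ds .
\]
Each term is $O(\xi\,\ell(1/\xi))$ by \eqref{Hsymb}. Therefore
\[
2E(v_1,\partial_tv_1)=\int_0^\infty|\widehat{v_{1,1}}|^2\,\xi\,d\xi\lesssim1+\int_0^1\ell(1/\xi)^2\,\frac{d\xi}{\xi}<\infty.\qedhere
\]
\end{proof}

\subsection{Pointwise estimates on $v_1$}
Let $S=t\partial_t+r\partial_r$, understood as the derivative along the orbits of dilations, and put $[h]=|h|+|Sh|+|S^2h|$.

\begin{lemma}\label{v1lemma}
For $t\ge3$ and $r>0$,
\[
[v_1]\lesssim\frac{\ell\,r^2}{(t+r)^2},\qquad \Big|\frac{6v_1}{r^2}-H''(t)\Big|\lesssim\frac{r}{t^3}.
\]
\end{lemma}
\begin{proof}
Inversion of the sine transform gives $\int_0^\infty\xi^2\widehat{v_{1,1}}(\xi)\sin(s\xi)\,d\xi=\frac43H''(s)$ for all $s\in\mathbb{R}$. We insert $J_2(x)=\frac{x^2}{3\pi}\int_0^\pi\cos(x\cos\theta)\sin^4\theta\,d\theta$ into \eqref{v1def}, and then integrate by parts twice in the variable $\cos\theta$. This gives
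\begin{equation}\label{planewave}
v_1=\frac{4r^2}{9\pi}\int_0^\pi H''(t+r\cos\theta)\sin^4\theta\,d\theta
=\frac{4}{3\pi}\int_0^\pi H(t+r\cos\theta)\cos2\theta\,d\theta .
\end{equation}
By the second formula, applying $S$ replaces $H(s)$ by $sH'(s)$, which obeys the same symbol bounds. It thus suffices to prove the lemma with $|v_1|$ in place of $[v_1]$.

For $r\le t/2$, both estimates follow from the first formula, \eqref{Hsymb}, and $\int_0^\pi\sin^4\theta\,d\theta=\frac{3\pi}8$. For $r\ge t/2$, the condition $|t+r\cos\theta|\le\sqrt t$ confines $\cos\theta$ to an interval of length at most $4/\sqrt t$, and hence $\theta$ to a set of measure $O(t^{-1/4})$. The second formula then gives $|v_1|\lesssim t^{-1/4}+\ell(\sqrt t)\lesssim\ell(t)$, which implies both estimates in this region.
\end{proof}

\subsection{Inverting $r^2\Box$}
Let $T\ge3$ and $\Omega=(T,\infty)\times(0,\infty)$. For $h\in C_c^\infty(\Omega)$, let $q=\cT h$ be the solution to $\Box q=r^{-2}h$ which vanishes for large $t$. Then $q(t,r)\cos2\theta$ solves the wave equation on $\mathbb{R}^{1+2}$ with source $r^{-2}h\cos2\theta$. Poisson's formula at the point $(r,0)$, with the variables of integration rescaled by $r$, reads
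\begin{equation}\label{Tdef}
\cT h(t,r)=\int_0^\infty\!\!\int_0^\infty K(\sigma,\rho)\,h(t+r\sigma,r\rho)\,d\sigma\,\frac{d\rho}{\rho},\qquad
K(\sigma,\rho)=\frac1\pi\int_0^\pi k_{|1-\rho e^{i\theta}|}(\sigma)\cos2\theta\,d\theta .
\end{equation}
Here $k_\alpha(\sigma)=(\sigma^2-\alpha^2)^{-1/2}$ for $\sigma>\alpha$, and $k_\alpha(\sigma)=0$ otherwise.

\begin{lemma}\label{kernel}
We have
\begin{equation}\label{Kint}
\int_0^\infty\!\!\int_0^\infty|K(\sigma,\rho)|\,(1+\rho^{1/4})\,d\sigma\,\frac{d\rho}\rho<\infty .
\end{equation}
For every bounded continuous $h$ on $\Omega$, formula \eqref{Tdef} defines a bounded continuous distributional solution to $\Box q=r^{-2}h$. If also $r^{-2}h\in L^1((T,\infty);L^2)$, then $(q,q_t)$ is continuous with values in $\cH$, and
\begin{equation}\label{Ten}
\|(q,q_t)(t)\|_{\cH}\lesssim\int_t^\infty\|r^{-2}h(s)\|\,ds .
\end{equation}
\end{lemma}
\begin{proof}
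For $0<\alpha\le\beta$, integration over $(\alpha,\beta)$ and $(\beta,\infty)$ gives
\[
\int_0^\infty|k_\beta-k_\alpha|\,d\sigma=2\arcosh(\beta/\alpha)-\log(\beta/\alpha).
\]
Since $\int_0^\pi\cos2\theta\,d\theta=0$, we may subtract $k_{|1-\rho|}$ from $k_{|1-\rho e^{i\theta}|}$ in the definition of $K$. Hence
\[
\int_0^\infty|K(\sigma,\rho)|\,d\sigma\le2\arcosh\frac{1+\rho}{|1-\rho|}=2\log\frac{1+\sqrt\rho}{|1-\sqrt\rho|}.
\]
This is $O(\rho^{1/2})$ at $0$, integrable near $1$, and $O(\rho^{-1/2})$ at infinity, which proves \eqref{Kint}.

For the other assertions, cut off and mollify $h$ to get uniformly bounded $h_n\in C_c^\infty(\Omega)$ converging to $h$ pointwise. By dominated convergence, $\cT h$ is continuous and $\cT h_n\to\cT h$ pointwise and boundedly, so the equation passes to the limit. If $r^{-2}h\in L^1L^2$, we can also arrange that $r^{-2}h_n\to r^{-2}h$ in that space. The energy estimate, applied to $\cT h_n$ and to differences, then gives the continuity in $\cH$ and \eqref{Ten}.
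\end{proof}

\subsection{Estimates on the correction $q$}
\begin{proof}[Proof of Proposition \ref{radprop}]
\textbf{Step 1}: \emph{Existence.} Let $\omega(t,r)=\min(1,r/t)^{1/4}$. For $j=1,2$, let $X_j$ be the Banach space of functions $h$ on $\Omega$ such that $h,Sh,S^2h$ are continuous and
\[
\|h\|_{X_j}=\sup_\Omega\frac{[h]}{\ell^j\omega}<\infty .
\]
By \eqref{Tdef}, $\cT$ commutes with dilations, and hence with $S$. Moreover, $\ell(t+r\sigma)\le\ell(t)$ and $\omega(t+r\sigma,r\rho)\le(1+\rho^{1/4})\omega(t,r)$. So \eqref{Kint}, the Leibniz rule and Lemma \ref{v1lemma} give, uniformly in $T$,
\[
\|\cT h\|_{X_2}\lesssim\|h\|_{X_2},\quad \|h\tilde h\|_{X_2}\le2\|h\|_{X_1}\|\tilde h\|_{X_1},\quad
\|h\|_{X_1}\le\ell(T)\|h\|_{X_2},\quad \|v_1\|_{X_1}\lesssim1 .
\]
For large $T$, the map $q\mapsto\cT N(v_1+q)$ is therefore a contraction of the closed unit ball of $X_1$. Its fixed point $q$ yields a solution $v=v_1+q$ to \eqref{veq}, and
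\begin{equation}\label{qweak}
[q]\lesssim\ell^2\omega .
\end{equation}

\textbf{Step 2}: \emph{Quadratic vanishing at $r=0$.} Inside the light cone we use the coordinates $t=R\cosh y$, $r=R\sinh y$, and put $x=\tanh(y/2)$. Then $S=R\partial_R$, $\sinh y\,\partial_y=x\partial_x$, and
\[
r^2\Box=\frac{4x^2}{(1-x^2)^2}(S^2+S)+L,\qquad L=4-(x\partial_x)^2 .
\]
The region $0<x\le\frac12$ is $0<r\le\frac45t$, and there $R\le t\le\frac53R$ and $x\le r/t\le2x$. Fix $R>T$ and put $\epsilon=\ell(R)^2$. The equation $r^2\Box q=N(v)$ shows that $Lq$ is continuous, so $q$ is $C^2$ in $x$. We use $|N(v)|\lesssim v_1^2+q^2$, Lemma \ref{v1lemma} and \eqref{qweak} to get
\[
|q|\le C_1\epsilon x^{1/4},\qquad |Lq|\le C_1\epsilon\big(x^{9/4}+x^{1/4}|q|\big),\qquad 0<x\le\tfrac12,
\]
with $C_1$ independent of $R$ and $T$. Take $T$ so large that $8C_1\epsilon\le1$. The function $p=4C_1\epsilon(2x^2-x^{9/4})$ satisfies
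\[
0\le p\le8C_1\epsilon x^2\le x^2,\qquad p(\tfrac12)\ge C_1\epsilon,\qquad Lp\ge4C_1\epsilon x^{9/4}.
\]
We claim that $|q|\le p$. Otherwise one of the functions $\pm q-p$ has a positive maximum $m$, attained in $(0,\frac12)$. At that point $|q|\le x^2+m$, and
\[
4m\le L(\pm q-p)\le C_1\epsilon(2x^{9/4}+m)-4C_1\epsilon x^{9/4}\le m,
\]
which is impossible. Combining the claim with \eqref{qweak} for $r\ge\frac45t$, we obtain
\[
|q|\lesssim\frac{\ell^2r^2}{(t+r)^2},\qquad t\ge T_1:=2T,\quad r>0 .
\]
Together with Lemma \ref{v1lemma}, this proves the first two bounds in \eqref{vest}. The first bound implies $\|r^{-2}N(v)\|\lesssim\ell^2/t$. Hence the third bound and the continuity of $(q,q_t)$ follow from Lemma \ref{kernel} and \eqref{elleta}.
\end{proof}

\section{Solving the equation for the soliton component}
By \eqref{veq}, $u=\phi+v$ solves \eqref{ym} if and only if
\begin{equation}\label{phieq}
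\phi_{tt}-\phi_{rr}-\frac1r\phi_r-\frac{2\phi(1-\phi^2)}{r^2}=G(\phi):=\frac{6v}{r^2}(1+\phi)(1-\phi-v).
\end{equation}
With $\mu$ as in Lemma \ref{Hlemma}, we write $Q=Q_{1/\mu}$, $\phi=Q+w$ and $U=Q+v$. Then \eqref{phieq} becomes
\begin{equation}\label{weq}
\Box w=\cN(w):=G(Q)+r^{-2}\big(6(1-U^2)w-6Uw^2-2w^3\big).
\end{equation}
For $t\ge T_1$, \eqref{vest} gives $|U|\lesssim1$, $|1-U^2|\lesssim r$ and $\|G(Q)\|\lesssim1$. Also, $\|w^2/r^2\|=\|w/r\|_{L^4}^2$. Hence $\cN(w)\in L^1(I;L^2)$ whenever $I\subset[T_1,\infty)$ is compact and $\|w\|_{Z(I)}<\infty$. If $\|w\|_{Z(I)},\|\tilde w\|_{Z(I)}\le\delta\le1$, then
\begin{equation}\label{Nest}
\|\cN(0)\|_{L^1(I;L^2)}\lesssim|I|,\qquad
\|\cN(w)-\cN(\tilde w)\|_{L^1(I;L^2)}\lesssim(|I|+\delta)\|w-\tilde w\|_{Z(I)} .
\end{equation}
By a \emph{solution} to \eqref{phieq} we mean a distributional solution for which $(w,w_t)$ is continuous in $\cH$ and $\|w\|_{Z(I)}$ is finite on compact intervals. The goal of this section is the next proposition.

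\begin{proposition}\label{solprop}
Let $\lambda_*(t)=\mu e^{H(t)}$. There are $T_0\ge T_1$ and a solution $\phi$ to \eqref{phieq} on $[T_0,\infty)$ such that
\[
\|(\phi(t)-Q_{1/\lambda_*(t)},\phi_t(t))\|_{\cH}\lesssim\eta(t).
\]
\end{proposition}

\subsection{The energy and mass identities}
Define
\[
B=\phi_r+\frac{1-\phi^2}{r},\qquad D=\big(\|\phi_t\|^2+\|B\|^2\big)^{1/2},\qquad W(\phi)=\tfrac13(1+\phi)^2(2-\phi).
\]
The Bogomol'nyi defect $B$ vanishes on every soliton. Since $W'(\phi)=1-\phi^2$, integration by parts and \eqref{Qfacts} give
\begin{equation}\label{WQ}
\int_0^\infty W(Q_{1/a})\,r\,dr=\tfrac12\|1-Q_{1/a}^2\|^2=\tfrac43a^2 .
\end{equation}

\begin{lemma}
Every solution to \eqref{phieq} satisfies, in the sense of distributions,
\begin{gather}
(D^2)'=2\langle G(\phi),\phi_t\rangle,\label{enid}\\
\partial_t^2W(\phi)=\frac1r\partial_r\big(r(1-\phi^2)B\big)+2\phi\,(B^2-\phi_t^2)+(1-\phi^2)G(\phi).\label{massid}
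\end{gather}
\end{lemma}
\begin{proof}
Since $\phi$ goes from $1$ at $r=0$ to $-1$ at infinity, $\int_0^\infty(1-\phi^2)\phi_r\,dr=-\frac43$. Expanding around the static solution $Q$, we find
\[
\tfrac12D^2=E_{YM}(\phi,\phi_t)-\tfrac43=E(w,w_t)+\int_0^\infty\Big(-3(1-Q^2)w^2+2Qw^3+\tfrac12w^4\Big)\frac{dr}{r}.
\]
The last integral may be differentiated in $t$, because locally in time $w$ is bounded, $w_t\in L^\infty L^2$, and $(1-Q^2)w/r^2$ and $w^2/r^2$ belong to $L^1L^2$. The linear energy identity for $w$ now gives \eqref{enid}.

Next, \eqref{phieq} can be written as $\phi_{tt}=r^{-1}\partial_r(rB)+2r^{-1}\phi B+G(\phi)$. We multiply by $1-\phi^2$, which is allowed since this function is bounded and locally in $H^1_{t,r}$. Then \eqref{massid} follows from
\[
(1-\phi^2)\phi_{tt}=\partial_t^2W(\phi)+2\phi\phi_t^2,\qquad
\frac{1-\phi^2}{r}\partial_r(rB)=\frac1r\partial_r\big(r(1-\phi^2)B\big)+2\phi\phi_rB .\qedhere
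\]
\end{proof}

\subsection{The distance to the family of solitons}
It is well known that a small defect forces $\phi$ to be near a soliton. We use this in the following form.

\begin{lemma}\label{coer}
There are absolute constants $c,C>0$ such that, if $\phi\in Q_1+\He$, $\|B\|\le c$ and $\phi(a)=0$, then $\|\phi-Q_{1/a}\|_{\He}\le C\|B\|$.
\end{lemma}
\begin{proof}
In the variable $x=\log(r/a)$ we have $Q_{1/a}=-\tanh x$. The functions $g=\phi-Q_{1/a}$ and $\beta=rB$ satisfy
\[
g'+2g\tanh x=\beta+g^2,\qquad g(0)=0,\qquad \|\beta\|_{L^2(dx)}=\|B\| .
\]
Thus $g(x)=\int_0^x\frac{\cosh^2y}{\cosh^2x}(\beta+g^2)(y)\,dy$, and the kernel is at most $4e^{-2|x-y|}$ on the range of integration. Let $n(X)$ be the sum of the $L^2(dx)$ and $L^\infty$ norms of $g$ on $[-X,X]$. Young's inequality gives $n(X)\lesssim\|B\|+n(X)^2$. As $n$ is continuous and $n(0)=0$, it follows that $n(X)\lesssim\|B\|$ for all $X$, if $c$ is small. The differential equation then bounds $\|g'\|_{L^2(dx)}$.
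\end{proof}

\subsection{Estimates on finite time intervals}
\begin{lemma}\label{apriori}
There are $\delta>0$ and $T_2\ge T_1$ with the following property. Let $T_2\le T<\tau$, and let $\phi=Q+w$ be a solution to \eqref{phieq} on $[T,\tau]$ with $(w,w_t)(\tau)=0$ and $\sup_{[T,\tau]}\|(w,w_t)\|_{\cH}\le\delta$. Then
\begin{equation}\label{apest}
\|(\phi(t)-Q_{1/\lambda_*(t)},\phi_t(t))\|_{\cH}\lesssim\eta(t)+\ell(\tau),\qquad T\le t\le\tau .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1}: \emph{The energy.} Take $\delta\le\frac12$, so that $|\phi|\le2$. For each $t$, choose any zero $a=a(t)$ of $\phi(t,\cdot)$. No regularity of $a(t)$ will be used. Since $|Q(a)|\le\frac12$, we have $\mu/2\le a\le2\mu$. Also $B=w_r-(2Q+w)w/r$, so Lemma \ref{coer} applies if $\delta$ is small. It gives $\|\phi-Q_{1/a}\|_{\He}\lesssim D$, and hence $|1+\phi|\lesssim(1+r)^{-2}+D$. By \eqref{vest},
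\[
\|G(\phi)\|\lesssim\ell\,\Big\|\frac{1+\phi}{(t+r)^2}\Big\|\lesssim\frac{\ell}{t^2}+\frac{\ell D}{t}.
\]
Let $A=\max_{[T,\tau]}tD/\ell$. From \eqref{enid} and $D(\tau)=0$, we get
\[
D(t)\le\int_t^\tau\|G(\phi)\|\,ds\lesssim\frac{\ell(t)}{t}\big(1+A\,\ell(T_2)\big).
\]
Thus $A\lesssim1$ if $T_2$ is large. We have shown that
\begin{equation}\label{Dest}
D+\|\phi-Q_{1/a}\|_{\He}\lesssim\frac\ell t,\qquad |1+\phi|\lesssim\frac1{(1+r)^2}+\frac\ell t .
\end{equation}

\textbf{Step 2}: \emph{The mass.} Let $\chi=\chi_0(r/t)$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Define the $C^1$ function
\[
M(t)=\int_0^\infty\chi\,W(\phi)\,r\,dr .
\]
If $P$ is a polynomial with a double zero at $-1$, then $|P(Q_{1/a})|\lesssim(1+r)^{-4}$, and \eqref{Dest} gives $|P(\phi)-P(Q_{1/a})|\lesssim(1+r)^{-2}\ell/t+\ell^2/t^2$. Consequently,
\[
\Big|\int_0^\infty\big(\chi P(\phi)-P(Q_{1/a})\big)r\,dr\Big|\lesssim\frac{\ell\log t}{t}+\ell^2+\frac1{t^2}\lesssim\ell^2 .
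\]
We apply this to $W(\phi)$ and to $(1-\phi^2)^2$, and use \eqref{WQ}, to obtain
\begin{equation}\label{Ma}
M=\tfrac43a^2+O(\ell^2),\qquad \int_0^\infty\chi(1-\phi^2)^2\,r\,dr=2M+O(\ell^2).
\end{equation}
In particular, $M$ is bounded above and below by positive constants if $T_2$ is large. By \eqref{massid},
\begin{align*}
M''={}&2\int_0^\infty\chi\phi\,(B^2-\phi_t^2)\,r\,dr
+\int_0^\infty\Big((1-\phi^2)(2\chi_t\phi_t-\chi_rB)+\chi_{tt}W(\phi)\Big)r\,dr\\
&+\int_0^\infty\chi(1-\phi^2)G(\phi)\,r\,dr .
\end{align*}
There is no contribution from $r=0$, since $r^{-1}(1-\phi^2)B\in L^\infty_tL^1(r\,dr)$.

The first integral is $O(D^2)=O(\ell^2/t^2)$. The second is over $t\le r\le2t$, where $|1+\phi|\lesssim\ell/t$ and $|\chi_t|+|\chi_r|+t|\chi_{tt}|\lesssim1/t$. By Cauchy-Schwarz it is also $O(\ell^2/t^2)$. For the third, \eqref{vest} gives
\[
(1-\phi^2)G(\phi)=H''(t)(1-\phi^2)^2+O\Big(\frac1{t^2}\Big(\ell^2+\frac rt\Big)(1+\phi)^2\Big).
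\]
By \eqref{Dest}, the integral of this error over $r\le2t$ is $O(t^{-2}(\ell^2+t^{-1}))=O(\ell^2/t^2)$. In view of \eqref{Ma}, we conclude that
\begin{equation}\label{Mode}
M''=2H''M+O(\ell^2/t^2).
\end{equation}

\textbf{Step 3}: \emph{Integration.} At time $\tau$ we have $a=\mu$ and $M'=\int_0^\infty\chi_tW(Q)\,r\,dr=O(\tau^{-3})$. Since $|M''|\lesssim\ell/t^2$ by \eqref{Mode}, it follows that $|M'|\lesssim\ell/t$ on $[T,\tau]$. Hence $z=\frac12\log\frac{3M}{4\mu^2}-H$ satisfies
\[
z''=\frac{M''}{2M}-H''-\frac{(M')^2}{2M^2}=O\Big(\frac{\ell^2}{t^2}\Big),\qquad |z(\tau)|+\tau|z'(\tau)|\lesssim\ell(\tau).
\]
Taylor's formula at $\tau$ and \eqref{elleta} give
\[
|z(t)|\lesssim\ell(\tau)+\int_t^\tau(s-t)\frac{\ell(s)^2}{s^2}\,ds\lesssim\ell(\tau)+\eta(t).
\]
Finally, $\log(a/\lambda_*)=z+O(\ell^2)$ by \eqref{Ma}. So \eqref{apest} follows from \eqref{Dest} and \eqref{Qfacts}.
\end{proof}

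\subsection{Passage to the limit}
\begin{proof}[Proof of Proposition \ref{solprop}]
We may decrease the constant $\delta$ of Lemma \ref{apriori}. By \eqref{str}, \eqref{Nest} and the contraction principle, there is then $\delta'>0$ with the following property. On any compact interval $I\subset[T_1,\infty)$ of length at most $\delta'$, data of $\cH$ norm at most $\delta'$ at the right endpoint give rise to a solution to \eqref{weq} with $\|w\|_{Z(I)}\le\delta$. By \eqref{Qfacts} and \eqref{Hsymb}, the conclusion \eqref{apest} implies $\|(w,w_t)(t)\|_{\cH}\le C(\eta(t)+\ell(t))$. Fix $T_0\ge T_2$ such that this bound is at most $\delta'$ for $t\ge T_0$.

For an integer $n>T_0$, start from zero data at $\tau=n$ and solve \eqref{weq} backwards, in steps of length $\delta'$ except for the last one. After each step, Lemma \ref{apriori} applies on the whole interval covered so far, and shows that the data for the next step have norm at most $\delta'$. We obtain solutions $w_n$ on $[T_0,n]$ which satisfy \eqref{apest} with $\tau=n$, and whose $Z(I)$ norms are bounded uniformly in $n$ on each compact $I\subset[T_0,\infty)$.

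By Rellich's theorem and a diagonal argument, along a subsequence $w_n\to w$ almost everywhere and boundedly, and $(w_n,\partial_tw_n)\rightharpoonup(w,w_t)$ weakly in $L^2(I;\cH)$ for each such $I$. Thus $w$ solves \eqref{weq} in distributions. Weak lower semicontinuity and Fatou's lemma give $(w,w_t)\in L^\infty(I;\cH)$ and $w/r\in L^2(I;L^4)$. Hence $\cN(w)\in L^1(I;L^2)$, and the linear theory recalled before \eqref{str} shows that $(w,w_t)$ is continuous in $\cH$. Since $\ell(n)\to0$, the estimate \eqref{apest} passes to the limit and gives the asserted bound for almost every $t$. By continuity it holds for all $t\ge T_0$.
\end{proof}

\section{The decomposition in Theorem \ref{main}}
Let $v=v_1+q$ and $\phi$ be given by Propositions \ref{radprop} and \ref{solprop}, and increase $T_0$ so that \eqref{adm} holds on $[T_0,\infty)$. Then $u=\phi+v$ solves \eqref{ym}. By Lemma \ref{Hlemma}, $v_1$ has finite energy, so $(u-Q,u_t)\in C([T_0,\infty);\cH)$. In particular, $E_{YM}(u,u_t)<\infty$. The remainder is
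\[
v_e=u-Q_{1/\lambda_0}-v_1=q+\phi-Q_{1/\lambda_0}.
\]
By \eqref{Qfacts} and \eqref{lam0},
\[
\|Q_{1/\lambda_*}-Q_{1/\lambda_0}\|_{\He}\lesssim\eta(t),\qquad \|\partial_tQ_{1/\lambda_0(t)}\|\lesssim|\lambda_0'(t)|\lesssim\frac\ell t\lesssim\eta(t).
\]
Adding the bounds on $q$ and $\phi$ from the two propositions, we get $\|(v_e,\partial_tv_e)(t)\|_{\cH}\lesssim\eta(t)$. Therefore
\[
E(v_e,\partial_tv_e)\lesssim\eta(t)^2=\frac1{\log^{4b-2}(t)},\qquad t\ge T_0,
\]
and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}
\bibitem{B} E. B. Bogomol'nyi, \emph{The stability of classical solutions}, Soviet J. Nuclear Phys. 24 (1976).
\bibitem{CKM} R. C\^ote, C. E. Kenig and F. Merle, \emph{Scattering below critical energy for the radial 4D Yang-Mills equation and for the 2D corotational wave map system}, Comm. Math. Phys. 284 (2008).
\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau-Lifshitz, and Schr\"odinger maps on $\mathbb{R}^2$}, Comm. Math. Phys. 300 (2010).
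\bibitem{J1} J. Jendrej, \emph{Construction of type II blow-up solutions for the energy-critical wave equation in dimension 5}, J. Funct. Anal. 272 (2017).
\bibitem{J2} J. Jendrej, \emph{Construction of two-bubble solutions for energy-critical wave equations}, Amer. J. Math. 141 (2019).
\bibitem{JL} J. Jendrej and A. Lawrie, \emph{Two-bubble dynamics for threshold solutions to the wave maps equation}, Invent. Math. 213 (2018).
\bibitem{JLR} J. Jendrej, A. Lawrie and C. Rodriguez, \emph{Dynamics of bubbling wave maps with prescribed radiation}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{JYZ} J. Jendrej, Y. Yin and L. Zhao, \emph{Nonexistence of blow-up solutions with smooth radiation for energy-critical equivariant wave maps}, arXiv:2607.04952.
\bibitem{JK} U. Jeong and T. Kim, \emph{Classification for the 2-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension 6}, arXiv:2609.27683.
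\bibitem{Jo} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979).
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. 201 (2008).
\bibitem{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{KST} J. Krieger, W. Schlag and D. Tataru, \emph{Renormalization and blow up for the critical Yang-Mills problem}, Adv. Math. 221 (2009).
\bibitem{Ma} Y. Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations}, Amer. J. Math. 127 (2005).
\bibitem{Me} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).
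\bibitem{P} M. Pillai, \emph{Global, non-scattering solutions to the energy critical Yang-Mills problem}, arXiv:1910.05394.
\bibitem{P2} M. Pillai, \emph{Global, non-scattering solutions to the energy critical wave maps equation}, arXiv:2010.08086.
\bibitem{P3} M. Pillai, \emph{Global, non-scattering solutions to the quintic, focusing semilinear wave equation on $\mathbb{R}^{1+3}$}, arXiv:2108.12024.
\bibitem{RR} P. Rapha\"el and I. Rodnianski, \emph{Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang-Mills problems}, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012).
\end{thebibliography}
\end{document}
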